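\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheoremstyle{named}{1ex}{1ex}{}{}{\bfseries}{.}{.5em}%
  {\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{named}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A State Space Theorem for Codes on Cyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
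On a cycle-free graph, a trim and proper realization of a linear or group code is minimal, and meets the cut-set bound at every edge. This paper determines how closely the cut-set bound can be met on a graph with $N\ge1$ independent cycles. Given any state dimensions that satisfy the bound for a linear code, there is a trim and proper realization that exceeds none of them by more than a factor $O(\sqrt N)$. This order is best possible over every field. Further results include: the same bound for abelian group codes, when every edge has room for the exponent of the code; the exact factor $N+1$ without this proviso; a polylogarithmic factor for graphs that exclude a fixed minor; and a logarithmic lower bound for series-parallel graphs.
\end{abstract}

\section{Introduction}

State variables entered the theory of codes on graphs with the work of Wiberg, Loeliger and Koetter \cite{WLK95}. They also gave the basic lower bound on their size. This \emph{cut-set bound} says that the state spaces on a cut must together be at least as large as the single state space that would be needed to join its two sides.

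On a cycle-free graph this bound is the whole story. The ``minimal $\Leftrightarrow$ trim + proper'' theorem, proved by Forney and Gluesing-Luerssen \cite{FGL13} and developed for linear and group codes by Forney \cite[Section 6.3]{F14}, says that three properties of a cycle-free realization are equivalent: it is trim and proper; it meets the cut-set bound at every edge; it is minimal. The equivalence of the last two is the state space theorem \cite{W89,FT93,F01}. Thus a list of state space sizes is large enough for a code if and only if it satisfies the cut-set bound.

On a cyclic graph, trimness and properness no longer imply minimality \cite{GLF13}, and minimal realizations are not unique. For a single cycle, the consequences of the cut-set bound were drawn in \cite{CFV99}, and Koetter and Vardy \cite{KV03} showed how to obtain the minimal linear realizations. For general graphs, Halford and Chugg \cite{HC08} and Kashyap \cite{K09} proved lower bounds on complexity. In particular, \cite{HC08} shows that removing $N$ independent cycles multiplies the complexity measure used there by at most $N+1$. We know of no published converse to the cut-set bound on general graphs that improves on this linear loss.

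In this paper we find the correct loss. Fix a field. Let $\rho(\G)$ be the least factor such that, for every linear code on the vertices of $\G$ and all integers $c_e\ge0$ that satisfy its cut-set bound, the code has a linear realization on $\G$ with $\dim\SSS_e\le\rho(\G)c_e$ at every edge. The state space theorem says that $\rho(\G)=1$ if $\G$ is cycle-free. Our principal results are:
\begin{itemize}
\item (\textbf{Cyclomatic number}) The largest value of $\rho(\G)$ over graphs with cyclomatic number $N\ge1$ is $\Theta(\sqrt N)$. The largest value over graphs with $n$ vertices is $\Theta(\sqrt n)$.
\item (\textbf{Minors}) If the largest complete minor of $\G$ is $K_h$, then
\[
\Omega(\sqrt h)\le\rho(\G)\le O\bigl(h\log^4(N+2)\bigr).
\]
Neither power of $h$ can be improved. Cycle-free graphs are the case $h=2$, and already for $h=3$ a logarithmic factor is needed.
\item (\textbf{Group codes}) The upper bounds hold for finite abelian group codes, provided that every nonzero $c_e$ is at least the logarithm of the exponent of the code. Without this proviso the worst factor is exactly $N+1$.
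\end{itemize}

In Section \ref{S2}, we review the cut-set bound and the state space theorem, obtain the factor $N+1$, and reduce to graphs with $O(N)$ vertices.

In Section \ref{S3}, we construct two random connected subgraphs that use each edge rarely, yet meet with constant probability. This is where the square root arises. In Section \ref{S4}, we use such subgraphs and an erasure code to spread an arbitrary constraint over a well-connected graph.

In Section \ref{S5}, we apply the cycle-free theorem to a tree of clusters, and spread each of its constraints over the corresponding cluster. This yields the main result, Theorem \ref{main}. Section \ref{S6} proves the lower bounds.

\section{Realizations and profiles}\label{S2}

Graphs are finite, connected and loopless, have at least two vertices, and may have parallel edges. Logarithms are to base 2. All implied constants are absolute; in particular, they do not depend on the field or the groups.

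\subsection{Realizations}

Let $\G=(V,E)$ have $n$ vertices. Its \emph{cyclomatic number} is $N=|E|-n+1$, and its \emph{Hadwiger number} is the largest $h$ such that $K_h$ is a minor of $\G$. Each vertex has a symbol alphabet $\A_v$, possibly trivial, and a \emph{code} is a subspace or subgroup $\CC\subseteq\prod_v\A_v$. In the \emph{linear case}, alphabets are finite-dimensional vector spaces over a field $\F$, and the \emph{size} of an alphabet is $\|R\|=\dim R$. In the \emph{group case}, they are finite abelian groups, and $\|R\|=\log|R|$.

A \emph{realization} of $\CC$ on $\G$ consists of state spaces $\SSS_e$ and linear or group constraint codes $\CC_v\subseteq\A_v\times\prod_{e\ni v}\SSS_e$, such that $\CC$ is the set of symbol configurations that extend to a configuration satisfying all constraints. It is \emph{trim} if each $\CC_v$ projects onto each of its state spaces, and \emph{proper} if no nonzero word of any $\CC_v$ is supported on a single state space.

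A \emph{profile} is a function $c:E\to[0,\infty)$, and the profile of a realization is $e\mapsto\|\SSS_e\|$. Profiles are compared edge by edge. A realization is \emph{minimal} if no realization of the same code on $\G$ has a smaller profile. On any graph, a minimal realization is trim and proper \cite[Section 5.3]{F14}. We write $c(U,U')$ for the total of $c$ over the edges between disjoint sets $U$ and $U'$, and $\delta U$ for the set of edges leaving $U$.

\subsection{The cut-set bound and the state space theorem}

For $U\subseteq V$, let $\CC_{|U}$ be the projection of $\CC$ on $U$, and let $\CC_{:U}$ be its cross-section, namely the projection of the codewords that vanish outside $U$. Put
\[
\tilde\A_U=\CC_{|U}/\CC_{:U},\qquad\lambda(U)=\|\tilde\A_U\|.
\]
Then $\tilde\A_U\cong\tilde\A_{V\setminus U}$ \cite[Section 5.1]{F14}.

In any realization, the valid configurations map onto $\tilde\A_U$. A configuration whose states on $\delta U$ vanish maps to zero, since it stays valid when everything outside $U$ is set to zero. Hence $\tilde\A_U$ is a quotient of a subgroup of $\prod_{e\in\delta U}\SSS_e$. The profile of every realization therefore satisfies the \emph{cut-set bound}
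\begin{equation}\label{cutset}
c(\delta U)\ge\lambda(U)\qquad\text{for all }U\subseteq V.
\end{equation}
We will use the cycle-free converse in the following explicit form.

\begin{theorem}[state space theorem \cite{F01,F14}]\label{tree}
Let $\G$ be a rooted tree, and let $U_e$ be the side of the edge $e$ that does not contain the root. Then $\CC$ has a realization with $\SSS_e=\tilde\A_{U_e}$, in which $\CC_v$ consists of the words $\bigl(a_v,(a_{|U_e}+\CC_{:U_e})_{e\ni v}\bigr)$ for $a\in\CC$.
\end{theorem}

\begin{theorem}[spanning tree bound]\label{span}
If $c$ satisfies (\ref{cutset}), then $\CC$ has a realization with profile at most $(N+1)c$. For group codes and every $N$, the factor $N+1$ cannot be reduced.
\end{theorem}

\begin{proof}
Take a spanning tree of maximum total $c$. The cut defined by a tree edge $e$ consists of $e$ and at most $N$ other edges, none with a value above $c_e$. Apply Theorem \ref{tree} to this tree, and give the other edges trivial state spaces.

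Conversely, join two vertices by $N+1$ parallel edges with $c_e=1$, and let $\CC$ be the repetition code over $\Z_{2^{N+1}}$. Then (\ref{cutset}) holds. In any realization $\Z_{2^{N+1}}$ is a subquotient of $\prod_e\SSS_e$, so some $\SSS_e$ has an element of order $2^{N+1}$.
\end{proof}

\subsection{Admissible profiles}\label{adm}

The obstacle in this example is that a cyclic group cannot be split among several edges. Call a one-dimensional space, or a cyclic group of prime power order, an \emph{atom}. In the linear case put $\eps=1$. In the group case, fix an integer $q\ge2$ with $q\CC=0$, for instance the exponent of $\CC$, and put $\eps=\log q$. Every state space that we construct will be annihilated by $q$. In both cases it will thus be a product of atoms of size at most $\eps$.

A profile is \emph{admissible} if it satisfies (\ref{cutset}) and each of its nonzero values is at least $\eps$. For a linear code, every integer solution of (\ref{cutset}) is admissible.

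We will use the following \emph{packing rule}. Atoms of size at most $\eps$ and total size at most $\sum_ix_i$ can be put into bins so that bin $i$ receives at most $x_i+\eps$, and receives nothing if $x_i=0$. Indeed, put each atom in turn into a bin whose content is still below $x_i$.

Two simplifications follow. First, edges with $c_e=0$ may be deleted. If this disconnects $\G$, then $\lambda$ vanishes on each component, so $\CC$ is a product of codes that can be treated separately. Second, given an admissible profile, parallel edges may be merged and their values added. By the packing rule, a realization within a factor $\rho$ on the merged graph yields one within a factor $\rho+1$ on the original graph.

\subsection{Reduction to few vertices}

The next lemma continues the passage to the 2-core in \cite[Section 6.4]{F14} by also shortening paths.

\begin{lemma}[core reduction]\label{core}
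Let $N\ge1$, and let $c$ satisfy (\ref{cutset}). There are a minor $\G'$ of $\G$ with at most $4N$ vertices, a code $\CC'$ on $\G'$, and a profile $c'$ satisfying the cut-set bound for $\CC'$, such that any realization of $\CC'$ with profile at most $\rho c'$ yields a realization of $\CC$ with profile at most $(\rho+2)c$. If $c$ is admissible, then so is $c'$.
\end{lemma}

\begin{proof}
Take a spanning tree, and let $T_0$ be its smallest subtree that contains the ends of the $N$ remaining edges. Call these ends, and the vertices of degree at least 3 in $T_0$, \emph{key vertices}. There are at most $4N$ of them. They cut $T_0$ into paths, which together with the $N$ remaining edges we call \emph{links}. Let $\G'$ be the graph of key vertices and links, and let $c'$ be the least value of $c$ on each link.

From each link delete one edge that attains this value. What remains of $\G$ is a forest, each of whose components, or \emph{blocks}, contains exactly one key vertex. Contracting the blocks of $\G$ gives $\G'$.

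Identify all key vertices to a single root, and apply Theorem \ref{tree} to the resulting tree. For a forest edge $e$, the cut $\delta U_e$ in $\G$ consists of $e$ and, if $e$ lies on a link, the deleted edge of that link. Hence $\lambda(U_e)\le2c_e$.

Let $\CC'$ be the constraint code at the root. Regard it as a code on $\G'$ by assigning each of its variables to the key vertex at which it occurs. It is the image of $\CC$ under a product of homomorphisms, one for each block. Thus the space $\tilde\A$ of $\CC'$ at a set of key vertices is a quotient of $\tilde\A_U$, where $U$ is the union of their blocks. This proves the cut-set bound for $c'$. Also $q\CC'=0$ in the group case, and the values of $c'$ are values of $c$. Finally, replace the root constraint by a realization of $\CC'$, and relay each of its states along the corresponding link.
\end{proof}

\section{Crossing pairs}\label{S3}

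Throughout this section, $\HH=(V,E)$ is a simple graph with $n$ vertices and positive edge values $c_e$, which we treat as capacities.

\subsection{Linked weights}

A weight $b:V\to[0,\infty)$ with total $W=b(V)>0$ is \emph{linked} if
\[
c(\delta U)\ge\min\{b(U),b(V\setminus U)\}\qquad\text{for all }U\subseteq V.
\]
Fix such a weight, and put $\pi=b/W$. A random subgraph has \emph{load} at most $D$ if it contains each edge $e$ with probability at most $Dc_e/W$. We will use three standard facts. Paths may consist of a single vertex.

\begin{itemize}
\item[(F1)] If two weights $\alpha,\beta\le b$ have the same total, then there is a flow along paths, within the capacities, whose starting points have weight $\alpha$ and whose end points have weight $\beta$. This is the max-flow min-cut theorem, since $|\alpha(U)-\beta(U)|\le\min\{b(U),b(V\setminus U)\}$.
\item[(F2)] There are random paths $P(x,y)$ from $x$ to $y$ such that, if $x$ and $y$ are independent with law $\pi$, then $P(x,y)$ has load $O(\log n)$. Indeed, the demands $W\pi(x)\pi(y)$ put at most $2c(\delta U)$ across each cut, and the flow-cut gap for product demands is $O(\log n)$ \cite{LR99}.
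\item[(F3)] Suppose that $x:E\to[0,\infty)$ has $x(\delta U)\ge1$ whenever $U$ separates two vertices of a set $Z$. Then there is a random tree containing $Z$ that uses each edge $e$ with probability at most $2x_e$. Indeed, for any nonnegative lengths $\ell_e$, some such tree has length at most $2\sum_e\ell_ex_e$ \cite{GB93}, and the minimax theorem applies.
\end{itemize}

A \emph{crossing pair} of load $D$ consists of two random connected subgraphs $X$ and $Y$, each of load at most $D$, such that:
\begin{itemize}
\item $Y$ has a distinguished vertex, its \emph{root}, whose law is at most $2\pi$;
\item for every possible value of $X$, the subgraph $Y$ shares a vertex with it with probability at least $1/70$.
\end{itemize}
This is a weighted relative of the brambles of Grohe and Marx \cite{GM09} and the fractional clique minors of Fox \cite{Fox11}.

\subsection{General graphs}

Krivelevich and Nenadov \cite{KN18} use random walks to find complete minors of order $\sqrt n$ in expanders. We also use a random walk, but here it may mix slowly. We will show that slow mixing allows the weight to be gathered at correspondingly few vertices, and that the two effects cancel.

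\begin{lemma}[crossing pairs]\label{cross}
Every linked weight has a crossing pair of load $O(\sqrt n)$.
\end{lemma}

\begin{proof}
For $f:V\to\mathbb R$, put $\EE(f)=\sum_{e=uv}c_e(f(u)-f(v))^2$. Call $f:V\to[0,1]$ \emph{balanced} if the sets $\{f=0\}$ and $\{f=1\}$ both have weight at least $W/20$. Let $\gamma$ be the smaller of 1 and the minimum of $\EE(f)/W$ over balanced $f$, with $\gamma=1$ if there is no such $f$. Since $\HH$ is connected, $\gamma>0$.

\medskip\noindent\emph{Step 1: a Poincar\'e inequality.}
Consider pairs $(f,A)$ with $f:V\to[0,1]$ and $f=1$ on $A$, such that
\[
b(A)\le W/10,\qquad\EE(f)/\gamma+b(f>0)\le8b(A).
\]
One such pair is $(0,\emptyset)$. Choose one with $b(A)$ maximum. If $b(A)\ge W/20$, then $f$ is balanced and $\EE(f)<\gamma W$, which is impossible. So $b(A)<W/20$ and $b(f>0)<2W/5$. Let $b'$ be the restriction of $b$ to $\{f=0\}$, and put $W'=b'(V)$ and $\pi'=b'/W'$. Then $W'\ge W/2$ and $\pi'\le2\pi$.

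Every $g:V\to[0,1]$ with $b'(g=1)\le W/20$ satisfies
\begin{equation}\label{doub}
\EE(g)\ge\gamma\bigl(8b'(g=1)-b'(g>0)\bigr).
\end{equation}
Otherwise $b'(g=1)>0$, and since $\EE(\max\{f,g\})\le\EE(f)+\EE(g)$, the pair consisting of $\max\{f,g\}$ and $A\cup\{f=0,\,g=1\}$ contradicts the choice of $(f,A)$.

Now let $\phi\ge0$ have $b'(\phi>0)\le W/20$. We use the standard dyadic truncation. For $i\in\Z$, put $g_i=\min\{1,(2^{1-i}\phi-1)_+\}$ and $a_i=b'(\phi\ge2^i)$. Then $\phi=\sum_i2^{i-1}g_i$, and across any edge the differences of all terms have the same sign. By (\ref{doub}),
\begin{equation}\label{poin}
\EE(\phi)\ge\sum_i4^{i-1}\EE(g_i)\ge\gamma\sum_i4^{i-1}(8a_i-a_{i-1})=\gamma\sum_i4^ia_i\ge\frac\gamma4\sum_vb'(v)\phi(v)^2.
\end{equation}

\medskip\noindent\emph{Step 2: gathering the weight.}
We claim that there is a flow of value at least $W/40$, within the capacities, that starts from a weight at most $b$ and ends in a set of at most $720\gamma n$ vertices. If $\gamma=1$, take one-vertex paths.

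Otherwise take a balanced $f$ with $\EE(f)=\gamma W$. By (F1), there is a flow of value $W/20$ from $\{f=1\}$ to $\{f=0\}$ that starts from a weight at most $b$. Call an edge \emph{long} if $f$ changes along it by more than $\sigma=120\gamma$. Choose $\theta$ uniformly in $(0,1)$. The expected capacity of the long edges that cross level $\theta$ is at most $\EE(f)/\sigma=W/120$. The expected size of $Z_\theta=\{v:|f(v)-\theta|\le\sigma\}$ is at most $240\gamma n$. By Markov's inequality, for some $\theta$ these quantities are at most $W/40$ and $720\gamma n$, respectively. Every path of the flow crosses level $\theta$, and it visits $Z_\theta$ unless it crosses on a long edge. Keeping the paths that visit $Z_\theta$, and stopping them there, proves the claim.

Put $u=W/(57600\gamma n)$. Discard the paths that end at vertices receiving less than $u$; this loses at most $W/80$. Let $\alpha\le b$ and $\mu$ be the weights of the starting and end points of the remaining paths, and let $\bar\alpha$ and $\bar\mu$ be their normalizations to total 1. Call the vertices in the support of $\mu$ \emph{hubs}.

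By (F1) there is a flow from $(W/80)\pi'$ to $(W/80)\bar\alpha$. Follow a random path of this flow by a random path of the preceding one that starts where it ends. This defines a random \emph{side path} from each $v$ in the support of $\pi'$ to a hub. If $v$ has law $\pi'$, then the side path has load at most 160, and its end has law $\bar\mu$.

For every $U$ we have $\mu(U)\le b(U)+c(\delta U)$, and likewise for $V\setminus U$. Since $b$ is linked, any $U$ that separates two hubs has $u\le2c(\delta U)$. By (F3), there is a random tree $T$ that contains all hubs, and uses each edge with probability at most $4c_e/u$. Its load is $O(\gamma n)$.

\medskip\noindent\emph{Step 3: the subgraph $X$.}
Put $t=\gamma\sqrt n$. If $t\le1$, let $X=T$, and let $Y$ be a side path from a root with law $\pi'$. They always meet, and we are done. So assume that $t>1$.

Starting at a hub, tour $T$ so as to traverse each edge twice. The first visits to the hubs cut the tour into segments. Represent the hubs $z$, in this order, by consecutive arcs of lengths $\bar\mu(z)$ on a circle of circumference 1. Each segment then corresponds to a point where two arcs abut. Choose a uniformly random arc $I$ of length $1/t$. Let $X$ consist of the hubs whose arcs meet $I$ and the segments whose points lie in $I$. Then $X$ is connected, and $\bar\mu(X)\ge1/t$. Each segment is chosen with probability $1/t$, so $X$ has load $O(\gamma n/t)=O(\sqrt n)$.

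\medskip\noindent\emph{Step 4: the subgraph $Y$.}
Start a walk at a root with law $\pi'$. At a vertex $v$, the walk makes one of the following moves, with probabilities proportional to their weights:
\begin{itemize}
\item cross an incident edge $e$, with weight $c_e$;
\item launch an independent side path from $v$, and remain at $v$, with weight $\gamma b'(v)$;
\item stop, with weight $\gamma b'(v)/t$.
\end{itemize}
The walk stops almost surely. Let $Y$ be the union of the walk and its side paths.

Let $d(v)$ be the total weight of the moves at $v$, and let $\tau(v)d(v)$ be the expected number of moves made there. Then $\tau$ is the unique solution of
\[
\tau(v)d(v)=\pi'(v)+\sum_{e=vv'}c_e\tau(v')+\gamma b'(v)\tau(v),
\]
namely the constant $t/(\gamma W')$. On average, therefore, the walk crosses $e$ exactly $2\sqrt n\,c_e/W'$ times, and launches $t\pi'(v)$ side paths from $v$. Thus $Y$ has load at most $4\sqrt n+160t=O(\sqrt n)$.

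Fix a value of $X$. Let $p(v)$ be the probability that a side path from $v$ ends in $X$, with $p(v)=0$ if $\pi'(v)=0$. Then $\sum\pi'p=\bar\mu(X)\ge1/t$. Let $g(v)$ be the probability that the walk started at $v$ ever launches a side path that ends in $X$. It suffices to show that $\eta=\sum\pi'g$ is at least $1/70$. Conditioning on the first move gives
\[
\sum_{e=vv'}c_e\bigl(g(v)-g(v')\bigr)+\frac\gamma t\,b'(v)g(v)=\gamma b'(v)p(v)\bigl(1-g(v)\bigr).
\]
We sum this over $v$, and then sum it again after multiplying by $g(v)\le1$. This gives
\[
\sum\pi'p(1-g)=\eta/t,\qquad\EE(g)\le\gamma W'\eta/t.
\]
Suppose that $\eta<1/70$, and put $\phi=(g-\frac12)_+$. Then $b'(\phi>0)\le2\eta W'<W/20$ and $\EE(\phi)\le\EE(g)$, so (\ref{poin}) gives $\sum\pi'\phi^2\le4\eta/t$. On the other hand,
\[
\pi'(g\ge\tfrac34)\ge\sum\pi'p-4\sum\pi'p(1-g)\ge(1-4\eta)/t,
\]
and $\phi\ge\frac14$ on this set. Hence $(1-4\eta)/16\le4\eta$. This says that $\eta\ge1/68$, a contradiction.
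\end{proof}

\subsection{Graphs without large complete minors}

The idea of the next lemma, that an excluded minor forces flow paths to intersect, is due to Biswal, Lee and Rao \cite{BLR10}.

\begin{lemma}[crossing pairs and minors]\label{minor}
If $\HH$ has no $K_{h+1}$ minor, then every linked weight has a crossing pair of load $O(h\sqrt{\log h}\,\log n)$.
\end{lemma}

\begin{proof}
By the theorem of Kostochka and Thomason \cite{Ko84,Th84}, there is an integer $m=O(h\sqrt{\log h})$ such that every graph of average degree at least $(m-1)/2$ has a $K_{h+1}$ minor. Call the random path of (F2), with independent ends of law $\pi$, a \emph{standard path}. Call a family of paths \emph{heavy} if a fresh standard path meets one of its members with probability greater than $\theta=1/(20m)$. We claim that $m$ independent standard paths form a heavy family with probability greater than $1/20$.

Suppose not. Take independent vertices $z_i$ and $x_{ij}$ with law $\pi$, for distinct $i,j\in\{1,\dots,m\}$. Independently draw the \emph{arms} $P(z_i,x_{ij})$ and, for $i<j$, the \emph{bridges} $P(x_{ij},x_{ji})$. Call two of these paths \emph{unrelated} if no random variable is an end of both. Group the arms by the value of $j-i$ modulo $m$, and the bridges by the value of $i$. This gives fewer than $2m$ classes. Each consists of at most $m$ independent standard paths, and so is heavy with probability at most $1/20$.

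Call a path $P$ \emph{spoiled} if its class is heavy, or if it meets an unrelated path in a class that is not heavy. Given a class, let $\FF$ be the family of its paths that are unrelated to $P$. Then $P$ is independent of $\FF$, and if the class is not heavy, then neither is $\FF$. So $P$ is spoiled with probability at most $1/20+2m\theta=3/20$. Call a pair $\{i,j\}$ \emph{good} if its bridge and its two arms are unspoiled. Each pair is good with probability at least $11/20$, so we may fix an outcome in which at least half of the pairs are good.

Unrelated unspoiled paths are disjoint. For each $i$ that lies in a good pair, let $B_i$ be the union of the arms from $z_i$ that belong to good pairs. The $B_i$ are connected and pairwise disjoint. The bridges of good pairs are pairwise disjoint, and the bridge of $\{i,j\}$ meets $B_i$, $B_j$ and no other $B_k$. So the graph of good pairs is a minor of $\HH$. Its average degree is at least $(m-1)/2$, a contradiction.

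Now take independent vertices $v_1,\dots,v_{2m}$ with law $\pi$. Let $Y$ be the union of the paths $P(v_i,v_{i+1})$, rooted at $v_1$. It has load $O(m\log n)$, and the paths with odd $i$ are $m$ independent standard paths. Let $X$ have the law of $Y$, conditioned on these $m$ paths forming a heavy family. This multiplies the load by at most 20. Any value of $X$ meets $Y$ with probability at least $1-(1-\theta)^m>1/21$.
\end{proof}

\section{Realizations of a single constraint}\label{S4}

We now realize an arbitrary code whose symbol alphabets are bounded by a linked weight. We use two operations on a connected subgraph $Z$. A variable with alphabet $R$ can be \emph{copied} to all vertices of $Z$, by equality constraints along a spanning tree. Dually, $R$-valued variables that are available at vertices of $Z$ can be required to \emph{sum to zero}, by zero-sum constraints along a spanning tree. Either operation adds at most $\|R\|$ to the state size of each edge of $Z$, and affects no other edge. At the end, all constraints placed at a vertex are merged into one.

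We would like to copy each symbol along a $Y$, and evaluate each parity check along an $X$. But a given check would then see only a constant fraction of the symbols. We therefore first protect the symbols with an erasure code, much as in coded matrix-vector multiplication \cite{DCG16}.

\begin{lemma}[distributed constraint]\label{dist}
Let $\HH$ be a simple graph with $n$ vertices and capacities $c_e\ge\eps$. Let $b$ be a linked weight whose nonzero values are at least $\eps$, and which has a crossing pair of load $D$. Suppose that $\|\A_v\|\le b(v)$ for all $v$, and in the group case that $q\A_v=0$. Then every code $\CC\subseteq\A=\prod_v\A_v$ has a realization on $\HH$ with profile at most $O(D+\log^2n)\,c$.
\end{lemma}

\begin{proof}
Put $w=W/\eps\ge1$ and $s=\lceil\log(w+2)\rceil$, so that $2\le s=O(w)$.

\medskip\noindent\emph{Checks.}
Split $\A/\CC$ into atoms, and gather them greedily into $J\le w+1$ factors $Q_1,\dots,Q_J$, each of size at most $2\eps$. Then $\CC$ is the common kernel of the resulting homomorphisms $\sigma_j:\A\to Q_j$.

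\medskip\noindent\emph{Packets.}
Split each $\A_v$ into atoms. For each prime $p$, list all atoms of $p$-power order by nonincreasing size; in the linear case, make a single list. Cut each list into runs of $s$ atoms, the last of which may be shorter, and call the first atom of a run its \emph{leader}. The first leaders of all the lists have total size at most $\eps$. Every other leader is no larger than the average atom of the preceding run. So the leaders have total size at most $\eps+W/s$.

Gather the runs greedily into $m\le w/s+2$ \emph{packets}, so that the product $R_i$ of the leaders in packet $i$ has size at most $2\eps$. Each atom is a quotient of its leader. Hence there is a homomorphism $\varphi_i$ from $R_i^s$ onto the product of all atoms in packet $i$. Note that $ms=O(w)$, $mJ\le4^s$ and $J<2^s$.

The vertices with $b(v)\ge W/(2n)$ have total weight at least $W/2$. Assign each packet $i$ to such a vertex $v_i$, its \emph{host}, so that $v$ hosts $k(v)\le\lceil2mb(v)/W\rceil$ packets. A host $v$ has $w\le2nb(v)/\eps$ and $b(v)\ge\eps$, so $s\eps=O(b(v)\log n)$. Therefore
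\begin{equation}\label{host}
k(v)s\eps=O(b(v)\log n).
\end{equation}

\medskip\noindent\emph{Subgraphs.}
Put $M=560s$. Choose the following connected subgraphs independently, each with a \emph{charge} of at most $2\eps$.
\begin{itemize}
\item[(a)] For each atom, belonging to $\A_v$ and to packet $i$, take $P(v,z)\cup P(v_i,z)$, where $z$ has law $\pi$. Its charge is the size of the atom.
\item[(b)] For each $i$ and $k=1,\dots,M$, let $Y_{ik}$ be a copy of $Y$ together with a path $P(v_i,z)$ to its root $z$. Its charge is $\|R_i\|$.
\item[(c)] For each $j$, let $X_j$ be a copy of $X$. Its charge is $\|Q_j\|$.
\end{itemize}
By (\ref{host}), the paths $P(v,z)$ that start at any given $v$ have total charge $O(b(v)\log n)$, and each of their ends $z$ has law at most $2\pi$. By (F2), these paths put expected charge $O(\log^2n)c_e$ on an edge $e$. The copies of $X$ and $Y$ put on it expected charge at most $(mM+J)\,2\eps\,Dc_e/W=O(D)c_e$.

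The total charge $L_e$ of the subgraphs containing $e$ is a sum of independent variables with values in $[0,2c_e]$. Hence $\mathbb E\exp(L_e/2c_e)\le\exp(\mathbb EL_e/c_e)$, and
\[
\Pr\bigl(L_e>2\,\mathbb EL_e+4c_e\ln n\bigr)\le n^{-2}.
\]
There are fewer than $n^2/2$ edges. So with probability greater than $1/2$, we have $L_e=O(D+\log^2n)c_e$ for all $e$.

Let $I_{ij}$ be the set of $k$ for which $Y_{ik}$ meets $X_j$. Given $X_j$, its size dominates a binomial variable with mean $M/70=8s$. By the Chernoff bound, $\Pr(|I_{ij}|<2s)\le\exp(-2s)$. Since $mJ\exp(-2s)\le4^s\exp(-2s)<1/2$, we may fix an outcome in which all the charge bounds hold and $|I_{ij}|\ge2s$ for all $i,j$.

\medskip\noindent\emph{Erasure codes.}
Fix $i$, and consider a uniformly random $M\times s$ matrix of zeros and ones over any field. A subspace of dimension $d$ contains at most $2^d$ zero-one vectors. Exposing the columns one at a time, we see that the rows in $I_{ij}$ have rank less than $s$ with probability at most $\sum_{d<s}2^{d-2s}<2^{-s}$. Since $J<2^s$, some such matrix has rank $s$ on every $I_{ij}$.

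In the linear case, choose such a matrix over $\F$ and apply it to $R_i^s$. In the group case, choose one over $\Z_p$ for each prime $p$, and apply it as an integer matrix to the $p$-primary part of $R_i^s$. A square integer matrix that is invertible modulo $p$ is invertible modulo every power of $p$. In both cases we obtain a homomorphism $\Gamma_i:R_i^s\to R_i^M$ such that, for each $j$, any $y\in R_i^s$ is a homomorphic function of the coordinates $(\Gamma_iy)_k$ with $k\in I_{ij}$.

\medskip\noindent\emph{The realization.}
Let $a\in\A$ be the symbol configuration. Copy the component of $a$ in each atom to its host, along its subgraph (a). At $v_i$, introduce a variable $y_i\in R_i^s$, and require $\varphi_i(y_i)$ to equal the components of $a$ in packet $i$. Copy $(\Gamma_iy_i)_k$ along $Y_{ik}$. These constraints can be satisfied for every $a$, and they imply that
\[
\sigma_j(a)=\sum_i\sigma_j\bigl(\varphi_i(y_i)\bigr)=\sum_i\sum_{k\in I_{ij}}\theta_{ijk}\bigl((\Gamma_iy_i)_k\bigr)
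\]
for certain fixed homomorphisms $\theta_{ijk}:R_i\to Q_j$. Each term on the right is available at a vertex of $X_j$. Require these terms to sum to zero along $X_j$. The resulting system can be satisfied if and only if $\sigma_j(a)=0$ for all $j$. So it realizes $\CC$, with $\|\SSS_e\|\le L_e$.
\end{proof}

\section{Cyclic realizations}\label{S5}

\subsection{Clusters}

Following R\"acke \cite{R02}, we decompose a graph into nested clusters, inside each of which the edges leaving its subclusters are well linked. Known decompositions of this kind lose logarithmic factors. We arrange for the loss to be constant in large clusters, and let it grow in small ones, where Lemma \ref{cross} leaves room to spare. Slowly varying potentials like the one below are used for clustering in \cite{CC16}.

Let $\G$ be simple, with $n$ vertices and positive capacities $c$. Put
\[
\psi(x)=1+\frac12\Bigl(\frac xn\Bigr)^{1/4}+\frac{\log x}{2\log n},\qquad1\le x\le n.
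\]
This function is increasing, with values in $[1,2]$. For $2\le x\le n$, the difference $\Delta(x)=\psi(x)-\psi(x/2)$ is at most 1, and satisfies
\begin{equation}\label{Delta}
1/\Delta(x)\le\min\{13(n/x)^{1/4},\ 2\log n\}.
\end{equation}

The first \emph{cluster} is $V$. Given a cluster $S$ with $|S|\ge2$, consider its partitions into parts $Q$ with $|Q|\le|S|/2$, and choose one that minimizes
\[
\sum_Q\psi(|Q|)\,c(\delta Q).
\]
Here, and throughout this section, $\delta$ refers to the whole graph $\G$. The parts are again clusters, the \emph{children} of $S$. For $v$ in a child $Q$, put $b_S(v)=c(\{v\},V\setminus Q)$.

\begin{lemma}[linked clusters]\label{clus}
For every cluster $S$ with $|S|\ge2$, the induced graph $\G[S]$ is connected, and $b_S$ is linked in $\G[S]$ for the capacities $12c/\Delta(|S|)$.
\end{lemma}

\begin{proof}
Let $U\subset S$ with $0<|U|\le|S|/2$. Write $\Delta=\Delta(|S|)$ and
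\[
x=c(U,V\setminus S),\qquad y=c(S\setminus U,V\setminus S),\qquad z=c(U,S\setminus U).
\]
We claim that $x\le4z/\Delta$. This is trivial if $S=V$. Otherwise, replacing $S$ by $U$ and $S\setminus U$ cannot improve the partition of its parent. Thus
\[
\psi(|S|)(x+y)\le\psi(|S|/2)(x+z)+\psi(|S|)(y+z),
\]
which gives the claim. In particular, $z=0$ would imply $c(\delta U)=0$. So $\G[S]$ is connected.

Next compare the chosen partition of $S$ with the partition into $U$ and the nonempty sets $Q\setminus U$. We have
\[
c(\delta(Q\setminus U))=c(\delta Q)-b_S(Q\cap U)+c(Q\cap U,Q\setminus U).
\]
Since $\psi$ is increasing with values in $[1,2]$, minimality gives $0\le2(x+z)-b_S(U)+2z$. Hence $b_S(U)\le2x+4z\le12z/\Delta$. Every cut of $\G[S]$ has a side with at most $|S|/2$ vertices, so the lemma follows.
\end{proof}

\subsection{The state space theorem for cyclic graphs}

\begin{theorem}[state space theorem for cyclic graphs]\label{main}
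There is an absolute constant $K$ with the following property. Let $\G$ have $n$ vertices, cyclomatic number $N$ and Hadwiger number $h$, and put $\nu=\min\{n,N+2\}$. If $c$ is an admissible profile for a linear or group code $\CC$, then $\CC$ has a minimal, and hence trim and proper, realization on $\G$ with
\[
\|\SSS_e\|\le K\min\{\sqrt\nu,\ h\log^4\nu\}\,c_e\qquad\text{for every edge }e.
\]
\end{theorem}

\begin{proof}
Among the realizations that obey the bound, one of least total state size is minimal. So it suffices to construct any such realization. The case $N=0$ is Theorem \ref{tree}. By Lemma \ref{core}, it suffices to prove the bound with $n$ in place of $\nu$. By Section \ref{adm}, we may assume that $\G$ is simple and that $c_e\ge\eps$ for all $e$.

The clusters form a tree with root $V$, whose leaves are the singletons. Put the symbol $a_v$ at the leaf $\{v\}$, and apply Theorem \ref{tree} to this tree. We obtain a constraint code for each cluster. The state space between a cluster $Q$ and its parent is $\tilde\A_Q$, whose size is
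\[
\lambda(Q)\le c(\delta Q)=\sum_{v\in Q}c(\{v\},V\setminus Q).
\]
Split $\tilde\A_Q$ into atoms. By the packing rule, we may assign them to the vertices of $Q$ so that $v$ receives total size at most $2c(\{v\},V\setminus Q)$.

Place the constraint of each singleton $\{v\}$ at $v$. Now let $|S|\ge2$. The constraint of $S$ involves the atoms of its children and, unless $S=V$, its own atoms. Those assigned to a vertex $v$ in a child $Q$ have total size at most
\[
2c(\{v\},V\setminus Q)+2c(\{v\},V\setminus S)\le4b_S(v).
\]
We may thus regard this constraint as a code on $\G[S]$. By Lemma \ref{clus}, the weight $4b_S$ is linked in $\G[S]$ for the capacities $48c/\Delta(|S|)$. These capacities, and the nonzero values of $4b_S$, are at least $\eps$. Realize the constraint on $\G[S]$ by Lemma \ref{dist}.

Each atom is shared by two constraints, and is located at the same vertex in both of their realizations. Superposing all these realizations therefore gives a realization of $\CC$ on $\G$.

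With the crossing pair of Lemma \ref{cross}, and by (\ref{Delta}), the cluster $S$ adds
\[
O\bigl(\sqrt{|S|}/\Delta(|S|)\bigr)c_e=O\bigl((n|S|)^{1/4}\bigr)c_e
\]
to the state size of each edge $e$ of $\G[S]$. The clusters that contain both ends of $e$ form a chain whose sizes fall by a factor of at least 2 at each step. The total is therefore $O(\sqrt n)c_e$.

With the crossing pair of Lemma \ref{minor} instead, $S$ adds $O(h\log^2n/\Delta(|S|))c_e=O(h\log^3n)c_e$. The chain has at most $\log n$ members, so the total is $O(h\log^4n)c_e$.
\end{proof}

\noindent\textbf{Remark on minimality.}
Let $\CC$ be linear, and let $\rho$ be the factor in Theorem \ref{main}. Consider a realization with profile $s$. It is minimal \emph{if} no integer solution $c$ of (\ref{cutset}) is smaller than $s$. It is minimal \emph{only if} no integer solution has $\rho c$ smaller than $s$. On a cycle-free graph we may take $\rho=1$, and the two conditions become the criterion of \cite{F14}. Likewise, for any monotone, homogeneous measure of state complexity, such as the maximum or a weighted sum of the dimensions, the best realization is within a factor $\rho$ of the best integer solution of (\ref{cutset}).

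\section{Lower bounds}\label{S6}

Fix any field $\F$, and recall the factor $\rho(\G)\ge1$ from the introduction.

\subsection{Counting constraints}

The square root is forced by a shortage of constraint codes. Ge and Eisert \cite{GE16} use a similar count to show that an area law does not guarantee a small tensor network.

\begin{lemma}[counting bound]\label{count}
Let $\G$ be $d$-regular with $n$ vertices, and suppose that $|\delta U|\ge\alpha\min\{|U|,n-|U|\}$ for all $U$, where $\alpha>0$ is rational. Then $\rho(\G)\ge\alpha(\sqrt n-2)/(2d)$.
\end{lemma}

\begin{proof}
Choose $k\ge1$ such that $2k/\alpha$ is an integer, and let $\A_v=\F^k\times\F^k$. The constant profile $2k/\alpha$ then satisfies (\ref{cutset}) for every code. For an $nk\times nk$ matrix $M$, let $\CC_M=\{(x,Mx)\}$, where each vertex holds $k$ coordinates of $x$ and $k$ coordinates of $Mx$.

Suppose that every $\CC_M$ has a realization with all state dimensions at most $D$. By adding coordinates that are constrained to be zero, we may take all state spaces to be $\F^D$. Each constraint code is then the kernel of a square matrix of order $L=dD+2k$, so the realization is described by $nL^2$ field elements. We claim that $nL^2\ge n^2k^2$. For finite $\F$, this follows by counting.

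For infinite $\F$, write all the constraints as $H_1x+H_2z=0$, where $z$ comprises $Mx$ and the states. This system is solvable for every $x$. Choose a maximal nonsingular square submatrix of $H_2$, set the unknowns outside its columns to zero, and solve for the others. This expresses $M$ by one of finitely many rational maps in the $nL^2$ parameters. If $nL^2<n^2k^2$, then the coordinates of each map are algebraically dependent. The product of the resulting nonzero polynomials would vanish at every $M$, which is impossible over an infinite field.

Thus $D\ge k(\sqrt n-2)/d$. Dividing by $2k/\alpha$ proves the lemma.
\end{proof}

\begin{theorem}[optimality]\label{opt}
Over every field:
\begin{itemize}
\item[(a)] For every $N\ge1$, there is a graph with cyclomatic number $N$ and $\rho(\G)=\Omega(\sqrt N)$. For large $N$, it may be taken to be cubic and to satisfy $\rho(\G)=\Omega(h)$.
\item[(b)] Every graph with Hadwiger number $h$ has $\rho(\G)=\Omega(\sqrt h)$, and $\rho(K_h)=\Theta(\sqrt h)$.
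\end{itemize}
\end{theorem}

\begin{proof}
(a) For bounded $N$ there is nothing to prove. There is a constant $\alpha>0$ such that, for all large even $n$, some cubic graph satisfies the hypothesis of Lemma \ref{count} \cite{B88}. Take $n=2N-2$. A $K_h$ minor requires $\binom h2\le3n/2$, so $h=O(\sqrt N)$.

(b) For $K_h$, take $d=h-1$ and $\alpha=h/2$ in Lemma \ref{count}. This gives $\rho(K_h)\ge(\sqrt h-2)/4$, and Theorem \ref{main} gives the matching upper bound.

In general, partition $V$ into $h$ connected, pairwise adjacent sets. Given a code and a profile on $K_h$, put each symbol at one vertex of the corresponding set. Give one edge between each two sets its value from $K_h$, give the other edges between sets the value 0, and give the edges inside sets the value $\sum_v\dim\A_v$. The cut-set bound is preserved. Merging the constraints within each set turns a realization on $\G$ into one on $K_h$. Hence $\rho(\G)\ge\rho(K_h)$.
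\end{proof}

\noindent\textbf{Remark on group realizations.}
For binary codes, allowing arbitrary finite abelian state groups does not help. There are at most $4^D$ abelian groups of order at most $2^D$, and a group of order at most $2^L$ has at most $2^{L^2}$ subgroups. The count in Lemma \ref{count} becomes $n^2k^2\le n(L^2+dD)\le n(L+1)^2$. So the order $\sqrt N$ in Theorem \ref{main} is also optimal in the group case.

\subsection{Series-parallel graphs}

Finally, we show that $\rho(\G)$ cannot be bounded in terms of $h$ alone. We use the diamond graphs, which are a familiar source of lower bounds for Steiner trees \cite{IW91}. Let $\G_0$ be a single directed edge. Obtain $\G_{j+1}$ from $\G_j$ by replacing each edge with two directed paths of length two. Then $\G_j$ has $4^j$ edges, and its vertex set $V_j$ is contained in $V_{j+1}$. For $j\ge1$ it is series-parallel, so its Hadwiger number is 3.

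To bound all linear realizations at once, we attach a bilinear form to each edge. On a single cycle, these forms play the role of the displacement matrices of Nori and Shankar \cite{NS06}.

\begin{theorem}[logarithmic gap]\label{diamond}
For all $k,t\ge1$, there is a linear code on $\G_k$ for which the constant profile $t$ satisfies the cut-set bound, but every linear realization has average state dimension at least $tk/2$. In particular, $\rho(\G_k)\ge k/2\ge\frac14\log N$.
\end{theorem}

\begin{proof}
Put $d_j=t2^{k-j}$. Let $\CC^{(j)}$ be the repetition code on $V_j$ with alphabet $\F^{d_j}$, and let $\CC=\CC^{(1)}\times\dots\times\CC^{(k)}$. Each edge $f$ of $\G_j$ expands to a subgraph $\G_f$ of $\G_k$, which contains $2^{k-j}$ edge-disjoint paths between the ends of $f$.

Given a nonempty proper set $U\subset V_k$, let $j\ge1$ be least such that $U$ separates two vertices of $V_j$. Then $\lambda(U)=\sum_{i\ge j}d_i<2d_j$. Since $\G_j$ is 2-edge-connected, $U$ separates the ends of at least two of its edges. So $t|\delta U|\ge2d_j$, and (\ref{cutset}) holds.

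Now take any linear realization. For $a\in\CC$, choose valid states $s_e(a)$ that depend linearly on $a$. By normal realization duality \cite{F01}, for each $y\in\CC^\perp$ there are dual states $\hat s_e(y)$ such that, at every vertex $v$, the word formed by $y_v$, the incoming $\hat s_e(y)$ and the outgoing $-\hat s_e(y)$ is orthogonal to $\CC_v$. Choose these to depend linearly on $y$. The bilinear forms $J_e(a,y)=\inner{\hat s_e(y)}{s_e(a)}$ satisfy $\rank J_e\le\dim\SSS_e$ and
\begin{equation}\label{cons}
\sum_{e\text{ out of }v}J_e(a,y)-\sum_{e\text{ into }v}J_e(a,y)=\inner{y_v}{a_v}.
\end{equation}

Let $\CC^{\le j}\subseteq\CC$ and $\DD^{\le j}\subseteq\CC^\perp$ consist of the words whose components beyond the $j$th are zero. These words vanish outside $V_j$. For an edge $f$ of $\G_j$, let $J_f$ be the sum of $J_e$ over the edges of $\G_f$ that leave the tail of $f$, restricted to $\CC^{\le j}\times\DD^{\le j}$. By (\ref{cons}), this equals the corresponding sum over the edges of $\G_f$ that enter the head of $f$.

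Suppose that $f$ is replaced in $\G_{j+1}$ by the paths $f_1f_2$ and $f_3f_4$, and let $v$ be the midpoint of the first. Write $J'$ for the restriction of a form $J$ to $\CC^{\le j}\times\DD^{\le j}$, so that $J_f=J'_{f_1}+J'_{f_3}$. By (\ref{cons}), $J_{f_2}-J_{f_1}$ is the form $\inner{y_v}{a_v}$ on $\CC^{\le j+1}\times\DD^{\le j+1}$. This form has rank $d_{j+1}$, and it vanishes if $a\in\CC^{\le j}$ or $y\in\DD^{\le j}$.

Put $r=\rank J'_{f_1}$. Choose bases whose first $r$ vectors lie in $\CC^{\le j}$ and $\DD^{\le j}$, and give a nonsingular $r\times r$ block of $J_{f_1}$. The matrices of $J_{f_1}$ and $J_{f_2}$ agree in their first $r$ rows and first $r$ columns. Their Schur complements with respect to this block therefore differ by a matrix of rank $d_{j+1}$. Hence
\[
\rank J_{f_1}+\rank J_{f_2}\ge2\rank J'_{f_1}+d_{j+1}.
\]
Adding the same inequality for the second path gives $\sum_{i=1}^4\rank J_{f_i}\ge2\rank J_f+2d_{j+1}$.

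Let $r_j$ be the sum of $\rank J_f$ over the edges of $\G_j$. We have shown that
\[
r_{j+1}\ge2r_j+4^j\cdot2d_{j+1}=2r_j+t2^{k+j}.
\]
Therefore $\sum_e\dim\SSS_e\ge r_k\ge4^k\,tk/2$.
\end{proof}

\noindent\textbf{Remark on direct powers.}
The code just used is the $t$th direct power of the code for $t=1$. For high direct powers of a fixed code, a logarithmic loss is the worst that can occur on any graph.

This follows from a theorem of R\"acke \cite{R08}, which provides a random tree whose leaves are the vertices of $\G$, with its other nodes mapped to vertices and its edges mapped to paths between the images of their ends. If each tree edge sends $c(\delta U)$ along its path, where $U$ is the set of leaves on one side of it, then the expected traffic on every edge $e$ is $O(\log n)c_e$.

Suppose that $c$ satisfies (\ref{cutset}). Divide $t$ copies of $\CC$ among the trees in proportion to their probabilities, and realize each copy by Theorem \ref{tree}. For large $t$, this realizes $\CC^t$ with profile $O(\log n)tc$. Lemma \ref{core}, whose construction commutes with direct powers, replaces $\log n$ by $\log(N+2)$.

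\section{Conclusion}

The cut-set bound describes the achievable state space sizes exactly on cycle-free graphs. With $N$ independent cycles, it still describes them to within a factor whose worst value is exactly $N+1$ for group codes, of order $\sqrt N$ for linear codes, and of order $\log N$ for high direct powers of a linear code. For linear codes, a polynomial loss requires a large complete minor.

Several questions remain. For an individual graph, we have located $\rho(\G)$ only between $\sqrt h$ and $h\log^4(N+2)$, up to constants, and we do not know the right power of the logarithm. For group codes and profiles with nonzero values below $\eps$, we have not determined how the factor passes from $\sqrt N$ to $N+1$. Finally, Theorem \ref{main} is an existence theorem: its clusters are defined by exact minimization, and we have given no efficient algorithm to find them.

\end{document}
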